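\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,titlesec}
\titleformat{\subsubsection}[runin]{\normalfont\normalsize\bfseries}{\thesubsubsection}{1em}{}
\numberwithin{equation}{section}
\newtheorem*{maintheorem}{Main Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\D}{\mathbb D}
\newcommand{\PP}{\mathbb P}
\newcommand{\Ocal}{\mathcal O}
\newcommand{\Hcal}{\mathcal H}
\newcommand{\Ycal}{\mathcal Y}
\newcommand{\Fh}{\widehat F_1^B}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Td}{Td}
\DeclareMathOperator{\Res}{Res}

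\title{Genus one mirror symmetry for manifolds\\ with torsion canonical bundle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ab\'anades-Joglar and Eriksson showed that genus one BCOV mirror symmetry holds for Enriques and bielliptic surfaces with the wrong sign, and that it fails with either sign for the product of an Enriques surface and a quintic threefold. We modify the $B$-side potential so that both problems disappear. When the canonical bundle has order two, the modification replaces differential forms by polyvector fields.

We prove the resulting identity for every manifold of dimension at least three with non-trivial torsion canonical bundle that is covered by a complete intersection in projective space. These Enriques manifolds exist in all even dimensions, and the unmodified identity fails for each of them. The identity also holds for all surfaces and for a class of irregular manifolds of arbitrary dimension, and it is preserved by products.
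\end{abstract}

\setcounter{tocdepth}{2}\tableofcontents

\section{Introduction}

\subsection{Main results}
Bershadsky--Cecotti--Ooguri--Vafa \cite{BCOV} predicted that the genus one Gromov--Witten invariants of a Calabi--Yau manifold $X$ are computed by analytic torsion on a mirror family $X^\vee$. For trivial canonical bundle the prediction is an identity $F_1^A(X)=F_1^B(X^\vee)$. It is a theorem for hypersurfaces in projective space, by work of Zinger, Fang--Lu--Yoshikawa and Eriksson--Freixas i Montplet--Mourougane \cite{Zi,FLY,EFM22}.

Ab\'anades-Joglar and Eriksson \cite{AE} defined $F_1^B$ for all projective manifolds with $c_1=0$ in rational cohomology. They proved that $F_1^A=-F_1^B$ for surfaces, using results of Oberdieck \cite{Ob} and Yoshikawa \cite{Y04} in the Enriques case. They deduced that $F_1^A\neq\pm F_1^B$ for the product of an Enriques surface and a quintic, and left open the problem of finding the correct statement.

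We propose an answer. Let $m$ be the order of the canonical bundle of the fibers of $X^\vee$, and let $\widetilde X^\vee\to X^\vee$ be the canonical cover, of degree $m$. Put
\begin{equation}\label{eq:def}
\Fh(X^\vee)=\frac2m\,F_1^B(\widetilde X^\vee)-F_1^B(X^\vee).
\end{equation}
For $m=1$ this is $F_1^B$. We say that a pair $(X,X^\vee)$ of dimension $n$, with a given mirror map, \emph{satisfies genus one mirror symmetry} if
\begin{equation}\label{eq:MS}
\chi(X)=(-1)^n\chi(X^\vee)\qquad\text{and}\qquad F_1^A(X)=\Fh(X^\vee).
\end{equation}
Potentials are always taken modulo additive constants.

\begin{maintheorem}
Let $X$ be a projective manifold with $c_1(X)=0$. In each of the following cases there is a mirror family $X^\vee$ such that $(X,X^\vee)$ satisfies \eqref{eq:MS}.
\begin{enumerate}
\item $X$ is a surface.
\item $\dim X\geq3$, the bundle $K_X$ is non-trivial, and $X$ has a finite \'etale cover which is a complete intersection in projective space.
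\item $X$ is the suspension over an elliptic curve of a finite order automorphism of a manifold with trivial canonical bundle, and this automorphism has a mirror in the numerical sense of \eqref{eq:lefschetz}.
\end{enumerate}
Moreover, if two pairs satisfy \eqref{eq:MS}, then so does their product. In particular \eqref{eq:MS} holds for the product of an Enriques surface and a quintic threefold.
\end{maintheorem}

Case 1 follows quickly from the theorem of \cite{AE}. Most of the paper is devoted to case 2, which tests \eqref{eq:MS} on manifolds of arbitrarily large dimension with irreducible holonomy.

\subsection{The $B$-side potential and polyvector fields}

\subsubsection{} For a complexified K\"ahler class $\tau$, the $A$-side potential is
\[
F_1^A(X)=-\frac1{24}\int_Xc_{n-1}(X)\wedge2\pi i\tau+\sum_{\beta\neq0}N_{1,\beta}\,e^{2\pi i\langle\beta,\tau\rangle}.
\]
The potential $F_1^B$ is recalled in Section \ref{sec:potential}. It is built from the Quillen metrics of the bundles $\Omega^p$. We show there that for $m\leq2$ the potential $\Fh$ is given by the same construction, with $\Omega^{n-p}$ replaced by $\wedge^pT=\Omega^{n-p}\otimes K^{-1}$.

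\subsubsection{} Polyvector fields are the observables of the $B$-model \cite{BCOV}. Sharpe \cite[Appendix A]{Sh} argued that this model makes sense when $K^{2}$ is trivial, and that the mirror of such a manifold is a quotient of the mirror of its double cover. It is also known in many cases that mirror symmetry exchanges the invariant and anti-invariant cohomology of an involution reversing the volume form \cite{Vo,CKV}. Formula \eqref{eq:def} makes this exchange on the whole spectrum of the Laplacian.

\subsection{The case of Enriques manifolds}

\subsubsection{} Let $n\geq4$ be even and put $N=n+1$. Consider a smooth intersection of quadrics
\begin{equation}\label{eq:Y}
Y=\{[x:y]\in\PP(\C^N\oplus\C^N)\ :\ a_i(x)+b_i(y)=0,\ 1\leq i\leq N\}
\end{equation}
on which $[x:y]\mapsto[x:-y]$ acts freely, and let $X$ be the quotient. It is an Enriques variety in the sense of \cite{BNS}. By Lemma \ref{lem:class}, these are exactly the manifolds in case 2. We write $H$ for the hyperplane class, $2\pi i\tau=H\log Q$, and
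\[
\chi=\chi(Y),\qquad \kappa=-\int_Yc_{n-1}(Y)H .
\]
The mirror $Y^\vee_w$ is a smooth compactification of $\prod_{i=1}^N(1-s_i^2)=w$, and $X^\vee_w$ is its quotient by $s\mapsto-s$.

\subsubsection{} Put $z=4^{-N}w$ and $\theta=z\,d/dz$. Following Zagier--Zinger \cite{ZZ}, define
\[
\mathcal I_0(\alpha,z)=\sum_{d\geq0}z^d\,\frac{\prod_{k=1}^{2d}(2\alpha+k)^N}{\prod_{k=1}^{d}(\alpha+k)^{2N}},\qquad
I_p=\mathcal I_p|_{\alpha=0},\qquad
\mathcal I_{p+1}=\Big(1+\frac\theta\alpha\Big)\frac{\mathcal I_p}{I_p}.
\]
Write $z^\alpha\mathcal I_0=\sum_j\varpi_j\alpha^j$. The mirror map is $Q=\exp(\varpi_1/\varpi_0)$. Finally, set
\begin{equation}\label{eq:Sigma}
\Sigma=\sum_{0\leq j<n/2}\Big(\frac n2-j\Big)\log(I_0\cdots I_j)=\sum_{0\leq p<n/2}\frac{(N-2p)^2-1}{8}\log I_p .
\end{equation}

\begin{theorem}\label{thm:enriques}
For every even $n\geq4$ we have $\chi(X)=\chi(X^\vee)$ and
\[
F_1^A(X)=\Fh(X^\vee)=\frac{\kappa}{48}\log z+\frac{\chi}{48}\log I_0-\frac{2n-1}{48}\log(1-w)-\Sigma .
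\]
The unmodified potential satisfies $F_1^B(X^\vee)=F_1^A(Y)-F_1^A(X)$. There is no constant $c$ such that $F_1^A(X)=c\,F_1^B(X^\vee)$.
\end{theorem}

The stable maps to $X$ which lift to $Y$ contribute $\frac12F_1^A(Y)$ to $F_1^A(X)$. So here the potential of \cite{AE} does have an enumerative meaning: it counts these maps with the sign $+$ and all other maps with the sign $-$.

\subsection{The case of irregular manifolds}
Let $Z$ be a projective manifold of dimension $n-1$ with trivial canonical bundle, and $g$ an automorphism with $g^k=1$. Let $t$ be a translation of order $k$ of an elliptic curve $E$. The \emph{suspension} of $g$ is $X=(Z\times E)/\langle(g,t)\rangle$. Given a second such pair $(Z^\vee,h)$ with the same $n$ and $k$, possibly varying in a family with unipotent monodromy, consider
\[
X^\vee_Q=(Z^\vee\times\C^*)/\langle(h,Q)\rangle,\qquad 0<|Q|<1 .
\]
On the $A$-side we put $Q=\exp(\frac{2\pi i}{k}\int_E\tau)$. Write $\chi_g$ for the Lefschetz number of $g$. Put $\varepsilon(g)=1$ if $g$ preserves the holomorphic volume form, and $\varepsilon(g)=-1$ otherwise.

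\begin{theorem}\label{thm:irregular}
The pair $(X,X^\vee)$ satisfies genus one mirror symmetry if and only if
\begin{equation}\label{eq:lefschetz}
\chi_{g^a}(Z)=(-1)^{n-1}\varepsilon(h^a)\,\chi_{h^a}(Z^\vee)\qquad\text{for all }a\in\Z .
\end{equation}
\end{theorem}

For involutions reversing the volume form, \eqref{eq:lefschetz} is the numerical form of the exchange of cohomology mentioned above. Mirror pairs of K3 surfaces with involution give threefolds for which \eqref{eq:MS} holds and $F_1^A\neq\pm F_1^B$; see \S\ref{subsec:examples}.

\subsection{Towards a general statement}
We conjecture that \eqref{eq:MS} holds for every mirror pair with $m\leq2$. This restriction is automatic if one requires $H^q(X,\Omega^p)\simeq H^q(X^\vee,\wedge^pT)$, because the case $p=q=n$ gives a section of $K_{X^\vee}^{2}$. We do not prove this conjecture, which contains the BCOV conjecture for all Calabi--Yau manifolds. For $m>2$ the identity holds in the cases covered by the Main Theorem, and we make no general prediction.

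\section{The modified BCOV potential}\label{sec:potential}

In this section we write $F_1^B$ and $\Fh$ as sums over the elements of a covering group. The symbol $\equiv$ means equality up to an additive constant.

\subsection{Equivariant potentials}

\subsubsection{} Let $Y\to(\D^*)^r$ be a smooth projective family of connected $n$-folds with trivial canonical bundle and unipotent monodromy. Let $G$ be a finite group acting on the fibers, not necessarily freely. We fix an invariant relatively ample class, and give each fiber the Ricci-flat metric in this class. We shrink the base, or replace it by a finite cover, when needed.

Distinguished sections are defined as follows \cite[\S2.2]{AE}. The Deligne splitting of the limit mixed Hodge structure determines a flat filtration $\mathcal S_\bullet$, opposite to the Hodge filtration, whose graded pieces are constant \cite{FP}. The isomorphism $\Gr^p_{\mathcal F}\simeq\Gr_p^{\mathcal S}$ identifies the Hodge bundle $H^{p,q}$ with a fixed representation $V^{p,q}$ of $G$, and constant sections are called distinguished. Like the Deligne splitting, this construction is functorial and compatible with tensor products. For a Hodge--Tate limit, $\mathcal S_p$ is the step $\mathcal W_{2p}$ of the weight filtration.

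\subsubsection{} Choose invariant Hermitian forms on the $V^{p,q}$. The $L^2$-metric is then a positive endomorphism $M^{p,q}$ of $V^{p,q}$, which commutes with $G$. Let $\Omega_0$ be a distinguished generator of $H^{n,0}$. For $g\in G$ let $\zeta^{p,q}_g(s)$ be the trace of $g\,(\Delta^{p,q}_{\bar\partial})^{-s}$ on the orthogonal complement of the harmonic forms. We define
\begin{align}
t_g&=-\sum_{p,q}(-1)^{p+q}pq\,(\zeta_g^{p,q})'(0),\notag\\
u_g&=t_g+\sum_{p,q}(-1)^{p+q}p\,\Tr(g\log M^{p,q})-\frac{\chi_g}{12}\log\|\Omega_0\|^2.\label{eq:ug}
\end{align}
We have $\Tr(g\log M)=\sum_\mu\mu\log\det(M|_{\ker(g-\mu)})$. Hence the choice of the Hermitian forms changes $u_g$ only by a constant.

\subsection{Free quotients}

\begin{lemma}\label{lem:average}
If $G$ acts freely on the fibers and $X=Y/G$, then
\[
4(-1)^n\re F_1^B(X)\equiv\frac1{|G|}\sum_{g\in G}u_g,\qquad
4(-1)^n\re \Fh(X)\equiv\frac1{|G|}\sum_{g\in G}\varepsilon(g)\,u_g .
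\]
\end{lemma}

\begin{proof}
Averaging over $G$ projects onto the invariant forms, which are the forms on $X$. In the notation of \cite[\S2]{AE}, the first average is therefore
\begin{equation}\label{eq:AE}
\log\mathcal T_{BCOV}(X)+\log\|\eta_{BCOV}\|^2_{L^2}-\frac{\chi(X)}{12}\log\|\Omega_0\|^2
\end{equation}
up to a constant. For Ricci-flat metrics in a constant class, the normalizing factors $A$ and $B$ of the BCOV invariant are constant. So \eqref{eq:AE} is $\frac16\log|DRR|$ up to a constant, and $F_1^B$ is defined by $|DRR|=|C\exp(24(-1)^nF_1^B)|$. This gives the first formula.

The canonical cover is $Y/G_0$, where $G_0=\{g:\varepsilon(g)=1\}$ has index $m$. The second formula follows by applying the first to $G_0$ and to $G$.
\end{proof}

\subsubsection{}\label{sss:harmonic} By the curvature formula \cite[\S2.1]{AE}, the function \eqref{eq:AE} is pluriharmonic. The same holds if the distinguished sections are replaced by any local holomorphic frames. In particular the lemma determines both potentials as multivalued holomorphic functions modulo constants.

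\subsubsection{} If $m\leq2$, then $\varepsilon$ is the character by which $G$ acts on $\Omega_0$. Averaging against $\varepsilon$ projects the $(n-p,q)$-forms on $Y$ onto the contractions of $\Omega_0$ with the $(0,q)$-forms on $X$ with values in $\wedge^pT_X$. This is the description of $\Fh$ given in the introduction.

\section{Mirror symmetry for products and surfaces}

We now prove the first and last assertions of the Main Theorem.

\begin{theorem}\label{thm:product}
For families $X_1,X_2$ of relative dimensions $n_1,n_2$ with $c_1=0$,
\[
\Fh(X_1\times X_2)=(-1)^{n_2}\chi(X_2)\,\Fh(X_1)+(-1)^{n_1}\chi(X_1)\,\Fh(X_2).
\]
Consequently, genus one mirror symmetry is preserved by products.
\end{theorem}

\subsection{The potential of a product}
The following is an equivariant version of the computation in \cite[\S3.1]{AE}.

\begin{lemma}\label{lem:leibniz}
Let $g_i$ be a finite order automorphism of a family $Y_i$ as in Section \ref{sec:potential}, for $i=1,2$. On $Y_1\times Y_2$ we have $u_{(g_1,g_2)}\equiv\chi_{g_2}u_{g_1}+\chi_{g_1}u_{g_2}$.
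\end{lemma}

\begin{proof}
Put
\begin{align*}
R_g(y)&=\sum(-1)^{p+q}y^p\Tr(g|H^{p,q}),\\
T_g(y)&=\sum(-1)^{p+q}y^p\big(\Tr(g\log M^{p,q})-q(\zeta_g^{p,q})'(0)\big).
\end{align*}
Then $R_g(1)=\chi_g$, and the first two terms of \eqref{eq:ug} add up to $T_g'(1)$.

We claim that $T_{(g_1,g_2)}=T_{g_1}R_{g_2}+R_{g_1}T_{g_2}$. For the $L^2$-terms this follows from the K\"unneth formula and $\log(M_1\otimes M_2)=\log M_1\otimes1+1\otimes\log M_2$. For the zeta functions, write $q=q_1+q_2$. In the sum weighted by $q_1$ the non-zero eigenvalues of $Y_2$ cancel, because $\bar\partial$ is exact on their eigenspaces. The sum weighted by $q_2$ is treated in the same way.

Next, $T_g(1)$ is constant. Its spectral part vanishes, because $\partial$ is also exact on the non-zero eigenspaces. For an eigenvalue $\mu$ of $g$, the product of the distinguished generators of the lines $\det H^{p,k-p}_\mu$ is a flat section of $\det H^k_\mu$. It has constant norm, since the Hodge metric agrees with a flat Hermitian form up to signs on orthogonal summands.

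Now differentiate the product formula at $y=1$, and use $\chi_{(g_1,g_2)}=\chi_{g_1}\chi_{g_2}$ together with the multiplicativity of $\|\Omega_0\|$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:product}]
Write $X_i=Y_i/G_i$. The actions are free, so $\chi_{g_i}=0$ for $g_i\neq1$. By Lemma \ref{lem:leibniz}, only the elements $(g_1,1)$ and $(1,g_2)$ contribute to the second sum in Lemma \ref{lem:average}. Their signs are $\varepsilon(g_1)$ and $\varepsilon(g_2)$. Since $\chi(Y_i)=|G_i|\chi(X_i)$, the formula follows. The last assertion follows by comparison with
\[
F_1^A(X_1\times X_2)=\chi(X_2)F_1^A(X_1)+\chi(X_1)F_1^A(X_2),
\]
which is proved in \cite[\S3.2]{AE} for all projective manifolds with $c_1=0$.
\end{proof}

\subsection{Surfaces}
Let $X$ be a surface and $X^\vee$ the mirror family of \cite{AE}, whose fibers are of the same type as $X$. Its canonical cover is a family of K3 or abelian surfaces, so $F_1^B(\widetilde X^\vee)=0$ \cite[\S1.3]{AE}. For the covers of bielliptic surfaces this also follows from Lemma \ref{lem:leibniz}. The theorem of \cite{AE} now gives $\Fh(X^\vee)=-F_1^B(X^\vee)=F_1^A(X)$.

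\section{Mirror constructions for Enriques manifolds}\label{sec:mirror}

We first identify the manifolds in case 2 of the Main Theorem.

\begin{lemma}\label{lem:class}
Suppose that $\dim X=n\geq3$, that $K_X$ is torsion and non-trivial, and that $X$ has a finite \'etale cover $Y$ which is a complete intersection in projective space. Then $n$ is even and $X$ is the quotient described in \eqref{eq:Y}. Such quotients exist for all even $n$.
\end{lemma}

\begin{proof}
The manifold $Y$ is simply connected, so $X=Y/G$ and $K_Y$ is trivial. By the holomorphic Lefschetz formula, every $g\neq1$ multiplies the volume form by $(-1)^{n+1}$. Hence $n$ is even and $|G|=2$.

Let $Y$ be cut out by $l$ equations, all of degree at least $2$. As $\operatorname{Pic}Y=\Z H$, the involution is linear. Let $\nu_+,\nu_-$ be the dimensions of its eigenspaces. Freeness gives $l\geq\nu_\pm$. By adjunction $\nu_++\nu_-$ is the sum of the degrees, which is at least $2l$. So $\nu_\pm=l$ and all equations are quadrics. Their restrictions to an eigenspace have no common projective zero, and so are linearly independent. An anti-invariant quadric restricts to zero, hence all the equations are invariant.

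Conversely, the invariant quadrics have no base point. So $N$ general ones define a smooth $Y$ which misses the fixed locus.
\end{proof}

In the rest of Sections \ref{sec:mirror}--\ref{sec:A}, $n\geq4$ is even, $N=n+1$, and $X,Y$ are as in \eqref{eq:Y}. Put $S=\PP^1\setminus\{0,1,\infty\}$.

\begin{theorem}\label{thm:family}
There are a projective manifold $\Ycal$ of dimension $N$, a morphism $f:\Ycal\to\PP^1$ with connected fibers $Y^\vee_w$, and an involution $\iota$ of $\Ycal$ over $\PP^1$, with the following properties.
\begin{enumerate}
\item The map $f$ is smooth over $S$, and $K_\Ycal$ is trivial over $\C$. The fibers over $0$ and $\infty$ have simple normal crossings, and the first is reduced. The fiber over $1$ has one singular point $o$, an ordinary double point. It is the only fixed point of $\iota$ over $\C$.
\item Let $e_j$ be the Euler characteristic of the set of points lying on exactly $j$ components of $Y^\vee_0$. Then $e_2=\kappa>0$, and $\chi(Y^\vee_w)=e_1=\chi$ for $w\in S$.
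\item Over $S$, the cohomology of the fibers is the sum of a constant part of Tate type and an absolutely irreducible variation $\Hcal\subset R^nf_*\Q$. We have $\operatorname{rk}\Hcal^{p,n-p}=1$ for $0\leq p\leq n$, the limit at $0$ is Hodge--Tate, and $\iota=-1$ on $\Hcal$.
\item There is a relative volume form $\Omega$ whose periods span the same space as $\varpi_0,\dots,\varpi_n$. The class $\omega_j$ of $\theta^j\Omega$ generates $\Hcal^{n-j,j}$ over $S$. Near $0$, the section $\omega_j/(I_0\cdots I_j)$ is distinguished.
\end{enumerate}
\end{theorem}

The mirror family of $X$ is $X^\vee_w=Y^\vee_w/\iota$, for small $w\neq0$.

\subsection{Construction of the family}

\subsubsection{} On $(\PP^1)^N$ let $\varphi=\prod(1-s_i^2)$, $\iota(s)=-s$, $ds=ds_1\wedge\dots\wedge ds_N$ and $A_i=\{s_i^2=1\}$. The \emph{boundary} is the union of the $A_i$ and of the divisors $C=\{s_i=\infty\}$. It has simple normal crossings, and with $m_C=2$ we have
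\begin{equation}\label{eq:divisors}
\operatorname{div}\varphi=\sum_iA_i-\sum_Cm_CC,\qquad \operatorname{div}(ds)=-\sum_Cm_CC .
\end{equation}
If $A_i$ meets some $C$ with $m_C>0$, we blow up $A_i\cap C$ and add the exceptional divisor to the list of divisors $C$, with multiplicity $m_C-1$. This operation is $\iota$-equivariant, and it preserves \eqref{eq:divisors} and the normal crossings condition. The strict transform of $A_i$ is isomorphic to $A_i$, and the restriction to it of the polar divisor of $\varphi$ decreases by $A_i\cap C$.

Treating $A_1,\dots,A_N$ in turn, we reach after finitely many steps a manifold $\Ycal$ on which the zeros and poles of $\varphi$ are disjoint. Let $f$ be the resulting morphism. By \eqref{eq:divisors}, $ds$ trivializes $K_\Ycal$ over $\C$. The fiber $\sum A_i$ is reduced, and it is connected through the points $(\pm1,\dots,\pm1)$. Hence all fibers are connected.

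\subsubsection{} Outside the boundary, the only critical point of $\varphi$ is the origin $o$, where $\varphi=1-\sum s_i^2+\cdots$. Now take a point of the boundary at which $f\in\C^*$, and consider the first blow-up after which $\varphi$ is defined at its image. At the corresponding point of the center, $\varphi$ must be a unit times $a/c$, where $a,c$ are local equations of $A_i,C$. Thus $\varphi$ restricts to a coordinate on the exceptional line. Later blow-ups do not affect this point, so it is not critical.

The fixed points of $\iota$ on $(\PP^1)^N$ have all $s_i\in\{0,\infty\}$. They lie on no $A_i$, and all except $o$ are poles of $\varphi$. This proves part 1.

\subsubsection{} For part 2 we use a variant of the topological zeta function of Denef--Loeser \cite{DL}. At any stage of the construction, give a point $y$ the weight
\[
x^{-\#\{i\,:\,y\in A_i\}}\prod_{C\ni y}(1-m_Cx)^{-1}.
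\]
Let $\mathcal Z(x)$ be the integral of this weight against the Euler characteristic. A blow-up replaces each point of the center by two points and a copy of $\C^*$. It leaves $\mathcal Z$ unchanged, because
\[
\frac1{x(1-m_Cx)}=\frac1{1-(m_C-1)x}\Big(\frac1x+\frac1{1-m_Cx}\Big).
\]
On $\Ycal$, the polar part of $\mathcal Z$ at $x=0$ is $\sum_{j\geq1}e_jx^{-j}$. On $(\PP^1)^N$ we find
\[
\mathcal Z(x)=\Big(\frac2x+\frac1{1-2x}-1\Big)^N=\frac{2^N}{x^N}\,\frac{(1-x)^{2N}}{(1-2x)^N}=\frac{2^N}{x^N}\Big(1+\frac{x^2}{1-2x}\Big)^N .
\]
Since $c(Y)=(1+H)^{2N}(1+2H)^{-N}$ and $\int_YH^n=2^N$, we obtain $e_1=\chi$ and $e_2=\kappa$. The last expression shows that $e_2>0$. Finally $\chi(Y_w^\vee)=e_1$, because the Milnor fiber at a point on $j$ components has the homotopy type of $(S^1)^{j-1}$.

\subsection{Distinguished sections and the mirror map}

\subsubsection{} Consider the closed strata of the boundary, including the whole space. After each of our blow-ups, a stratum is an old stratum, a blow-up of one along old strata, or a $\PP^1$-bundle over one. By induction, $H^*(\Ycal)$ is of Tate type. By the global invariant cycle theorem \cite{De}, so is the monodromy invariant part of $H^*(Y^\vee_w)$.

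The monodromy representation is semisimple \cite{De}, and it is generated by the local monodromies $T_0$ and $T_1$. The first is unipotent, so an irreducible summand on which $T_1=1$ is trivial. By the Picard--Lefschetz formula, $T_1-1$ has rank at most one on $H^n$ and vanishes in other degrees. Hence the complement $\Hcal$ of the invariant part lies in degree $n$, and $\Hcal_\C$ is irreducible or zero. The form $\Omega=ds/df$ is a section of $\Hcal$ because of its Hodge type. It is anti-invariant since $N$ is odd. So $\iota=-1$ on $\Hcal$.

\subsubsection{} For small $w$, integrate $ds/(\varphi-w)$ over the torus $|s_1-1|=\dots=|s_N-1|=\frac12$. Taking the residue in $s_N$ shows that the result is $\pm2\pi i$ times a period of $\Omega$. On the other hand,
\[
\Res_{s=1}\frac{ds}{(1-s^2)^{d+1}}=-\frac1{2\cdot4^{d}}\binom{2d}{d},
\]
so this period is a non-zero multiple of $I_0=\sum\binom{2d}{d}^Nz^d$. It is killed by
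\[
\mathcal D=\theta^N-w(\theta+\tfrac12)^N .
\]
The monodromy translates of this cycle span the dual of $\Hcal_\C$, so $\mathcal D\Omega=0$. The operator $\mathcal D$ has the basis of solutions $\varpi_0,\dots,\varpi_n$. Its monodromy is irreducible, because its exponents at $0$ are integers and those at $\infty$ are not \cite{BH}. Taking periods of $\Omega$ is thus an isomorphism from the dual of $\Hcal_\C$ to the local system of solutions. In particular $\Omega,\theta\Omega,\dots,\theta^n\Omega$ is a frame of $\Hcal$ over $S$.

It follows that $T_0$ has a single Jordan block, of size $n+1$. So the limit is Hodge--Tate and all Hodge numbers of $\Hcal$ are $1$. By Griffiths transversality, $\Omega,\dots,\theta^j\Omega$ is then a frame of $\mathcal F^{n-j}\Hcal$.

\subsubsection{} Let $\gamma_k$ be the flat functional on $\Hcal$ with $\gamma_k(\Omega)=\varpi_k$. Then $\gamma_0,\dots,\gamma_{j-1}$ span the annihilator of $\mathcal W_{2(n-j)}$. Put $\sigma_0=\Omega/I_0$ and $\sigma_j=I_j^{-1}\theta\sigma_{j-1}\in\mathcal F^{n-j}$. By induction,
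\begin{equation}\label{eq:periods}
\sum_k\alpha^k\gamma_k(\sigma_j)=\alpha^jz^\alpha\,\mathcal I_j/I_j \pmod{\alpha^{N}} .
\end{equation}
So $\gamma_k(\sigma_j)=0$ for $k<j$, and $\gamma_j(\sigma_j)=1$. This means that the class $\omega_j/(I_0\cdots I_j)$ of $\sigma_j$ is distinguished, and it completes the proof of Theorem \ref{thm:family}.

\begin{remark}
With $y_i^\pm=(1\pm s_i)/2$, the equation $\varphi=w$ becomes $y_i^++y_i^-=1$, $\prod y_i^+y_i^-=z$. So $Y^\vee$ is a smooth model of the Batyrev--Borisov mirror, and $h^{p,q}(Y)=h^{n-p,q}(Y^\vee)$ by \cite{BB} and the birational invariance of stringy Hodge numbers. It follows that $h^q(X,\Omega^p)=h^q(X^\vee,\wedge^pT)$. Indeed, both sides vanish unless $q\in\{p,n-p\}$, both equal $1$ for $q=p\neq n/2$, and their alternating sums over $q$ are half those of the covers.
\end{remark}

\section{$F_1^B$ of the mirror of an Enriques manifold}\label{sec:B}

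The goal of this section is the following computation.

\begin{theorem}\label{thm:B}
We have
\begin{align*}
F_1^B(Y^\vee)&=\frac\kappa{24}\log z+\frac\chi{24}\log I_0-\frac{n-2}{48}\log(1-w)-\Sigma,\\
F_1^B(X^\vee)&=\frac\kappa{48}\log z+\frac\chi{48}\log I_0+\frac{n+1}{48}\log(1-w).
\end{align*}
Their difference $\Fh(X^\vee)$ is not a constant multiple of $F_1^B(X^\vee)$.
\end{theorem}

As in \cite{FLY,EFM22}, we determine harmonic functions on $S$ from their singularities. The new term is the equivariant torsion $t_\iota$. We fix an invariant ample class on $\Ycal$, so that $t_1$ and $t_\iota$ are defined on all of $S$.

\subsection{The $L^2$-norms}

\subsubsection{} Define functions on $S$ by
\[
\Theta=\sum_{j<n/2}(n-2j)\log\|\omega_j\|^2,\qquad U_1=t_1+\Theta-\frac\chi{12}\log\|\Omega\|^2,\qquad U_\iota=t_\iota-\Theta .
\]
The $L^2$-metric is constant on the constant part of the cohomology. Serre duality between $\Hcal^{n-j,j}$ and $\Hcal^{j,n-j}$ is an isometry up to a constant. So, up to a constant, $U_g$ is the expression \eqref{eq:ug} computed in the following local holomorphic frames: flat frames of the constant part, the $\omega_j$ with $j<n/2$, their duals, and a self-dual frame of $\Hcal^{n/2,n/2}$. By \S\ref{sss:harmonic}, applied to $Y^\vee$ and $X^\vee$, both $U_1$ and $U_\iota$ are harmonic.

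The cup product of $\sigma_j$ and $\sigma_{n-j}$ is constant, since it depends only on their flat classes in $\Gr^{\mathcal W}$. Hence Theorem \ref{thm:family} and \eqref{eq:Sigma} give
\begin{equation}\label{eq:uU}
u_1\equiv U_1-4\re\Sigma+\frac\chi6\log|I_0|,\qquad u_\iota\equiv U_\iota+4\re\Sigma .
\end{equation}

\begin{lemma}\label{lem:L2}
For $j<n/2$, the function $\log\|\omega_j\|$ is $o(\log|w|)$ at $0$, bounded at $1$, and $O(\log|w|)$ at $\infty$.
\end{lemma}

\begin{proof}
In the frame $(\theta^j\Omega)_j$ the connection has logarithmic poles at $0$ and $\infty$, with nilpotent residue at $0$. So $\omega_j$ generates the canonical extension of its Hodge bundle at $0$, and it is meromorphic at $\infty$. The estimates at these points follow from Schmid's norm estimates \cite{Sch}.

At $w=1$ the exponents of $\mathcal D$ are $0,1,\dots,n-1$ and $(n-1)/2$. The last is not an integer and $T_1-1$ has rank at most one, so $T_1$ is a reflection. Thus there is a basis of solutions consisting of $n$ holomorphic functions, of orders $0,\dots,n-1$, and of a unit times $(1-w)^{(n-1)/2}$. After the base change $x^2=1-w$ the monodromy is trivial, and $\Hcal$ extends across $x=0$ as a polarized variation of Hodge structures \cite{Sch}. The periods just described show that the $\theta^j\Omega$ with $j<n/2$ are holomorphic and linearly independent at $x=0$. So the $\omega_j$ extend without zeros.
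\end{proof}

\subsection{The singularities of the torsion}

\begin{proposition}\label{prop:torsion}
The functions $t_1$ and $t_\iota$ are $O(\log|w|)$ at $\infty$. Up to terms of smaller order than the logarithm,
\[
t_1\sim\frac\kappa{12}\log|w|^2\ \text{ at }0,\qquad t_1\sim-\frac{n-2}{24}\log|1-w|^2\ \text{ at }1,\qquad t_\iota\sim\frac n8\log|1-w|^2\ \text{ at }1 .
\]
Moreover $t_\iota=o(\log|w|)$ at $0$.
\end{proposition}

\subsubsection{The function $t_1$.} Up to a constant, $t_1$ is the logarithm of the BCOV invariant of $Y^\vee_w$. By \cite[\S1.2]{EFM21}, along an algebraic degeneration with parameter $x$ it equals $k\log|x|^2+O(\log\log|x|^{-1})$ for some constant $k$. For a single ordinary double point and $n$ even, $k=-(n-2)/24$. For a semistable degeneration with trivial canonical bundle,
\[
k=\sum_i(-1)^i\,\frac{i(i-1)}{24}\,\chi(D(i)),
\]
where $D(i)$ is the disjoint union of the $i$-fold intersections of components of the special fiber. At $w=0$ we have $\chi(D(i))=\sum_j\binom ji e_j$. Since $\sum_i(-1)^ii(i-1)\binom ji=2\delta_{j,2}$, we get $k=e_2/12=\kappa/12$.

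\subsubsection{The function $t_\iota$.} Let $\Ycal'$ be the blow-up of $\Ycal$ at $o$. All fibers of $\Ycal'\to\PP^1$ have normal crossings, so the sheaves $\mathcal E_p=\Omega^p_{\Ycal'/\PP^1}(\log)$ are equivariant vector bundles. Fix $b\in\{0,1,\infty\}$ and a local coordinate $x$ at $b$. Let $F_b$ be the fixed locus of $\iota$ over $b$. We use two results.

First, let $\nu_p^\pm$ be generators at $b$ of $\det(Rf_*\mathcal E_p)^\pm$, and consider the logarithmic equivariant Quillen norm
\[
\ell_p=\log\|\nu_p^+\|^2_{L^2}-\log\|\nu_p^-\|_{L^2}^2-\sum_q(-1)^qq\,(\zeta_\iota^{p,q})'(0).
\]
As $\iota$ acts freely on the smooth fibers, the anomaly formula \cite{Bi} shows that $\ell_p$ is independent of the metrics on the fibers and on $\mathcal E_p$. We may thus use metrics which are smooth on $\Ycal'$. Yoshikawa's theorem \cite[Theorem 4.1]{Y10}, in the case of no horizontal fixed locus, gives
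\begin{equation}\label{eq:Yoshikawa}
\ell_p=-\Big(\int_{F_b}\Td_\iota(T\Ycal')\ch_\iota(\mathcal E_p)\Big)\log|x|^2+O(1).
\end{equation}
This case is a direct application of the immersion formula \cite{Bi} to $Y_w^\vee\subset\Ycal'$. All terms there are integrals over the fixed locus, and the only unbounded one is the Bott--Chern term of multiplication by the constant $x$ on $F_b$.

Second, $R^qf_*\mathcal E_p$ is the Hodge graded piece of the Deligne extension whose residues have eigenvalues in $[0,1)$. A generator of its determinant satisfies
\[
\log\|\cdot\|^2_{L^2}=a\log|x|^2+O(\log\log|x|^{-1}),
\]
where $a$ is the sum of these eigenvalues on that graded piece \cite[\S\S1.3 and 2]{EFM21}. The constant part splits off and has constant metric, so this describes the generators of the lines $\Hcal^{p,n-p}$.

Now $\sum(-1)^pp\,\ell_p$ is the sum of $t_\iota$ and of $L^2$-terms. The bound at $\infty$ follows at once. At $0$ the fixed locus is empty and the monodromy is unipotent, so $t_\iota=o(\log|w|)$.

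\subsubsection{} At $b=1$ the eigenvalue $-1$ of the monodromy has multiplicity one, so it occurs in type $(n/2,n/2)$. There $a=\frac12$ and $\iota=-1$. Therefore
\begin{equation}\label{eq:L2part}
\sum_p(-1)^pp\,\ell_p=t_\iota-\frac n4\log|1-w|^2+o(\log|1-w|).
\end{equation}

The fixed locus $F_1$ is the exceptional divisor $\PP^n$. Its normal bundle is $\Ocal(-1)$, on which $\iota=-1$. So $\Td_\iota(T\Ycal')=\Td(\PP^n)/(1+e^h)$, where $h$ is the hyperplane class. The other component of the fiber meets $F_1$ in a smooth quadric $R$. The residue sequence gives $\mathcal E_1|_{F_1}\simeq\Omega^1_{\PP^n}(\log R)$, with trivial action. In $K$-theory this is $N\Ocal(-1)-\Ocal(-2)$. With $u=e^{-h}$ and $y$ generic, we obtain
\[
P(y):=\sum_p(-y)^p\int_{F_1}\Td_\iota(T\Ycal')\ch_\iota(\mathcal E_p)=-\Res_{u=1}\frac{(1-yu)^N\,du}{(1-u)^N(1+u)(1-yu^2)} .
\]
The other poles are $u=-1$ and $u=\pm y^{-1/2}$. As $N$ is odd, their residues are
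\[
\frac{(1+y)^N}{2^N(1-y)}\qquad\text{and}\qquad\pm\frac{y^{N/2}}{2(1\pm y^{1/2})}.
\]
Hence
\[
P(y)=\frac{\big(\frac{1+y}2\big)^N-y^{(N+1)/2}}{1-y},\qquad P'(1)=\frac{N^2-1}8-\frac{N(N-1)}8=\frac n8 .
\]
By \eqref{eq:Yoshikawa}, the left side of \eqref{eq:L2part} is $-\frac n8\log|1-w|^2+O(1)$. This finishes the proof of Proposition \ref{prop:torsion}.

\subsection{The expression for the potentials}

\begin{proof}[Proof of Theorem \ref{thm:B}]
A harmonic function on $S$ with sublogarithmic growth at $0$ and $1$ extends harmonically to $\C$. If it is also $O(\log|w|)$ at $\infty$, it is constant. So Lemma \ref{lem:L2} and Proposition \ref{prop:torsion} give
\[
U_1\equiv\frac\kappa{12}\log|w|^2-\frac{n-2}{24}\log|1-w|^2,\qquad U_\iota\equiv\frac n8\log|1-w|^2 .
\]
The two formulas follow from \eqref{eq:uU} and Lemma \ref{lem:average}.

Suppose that $\Fh(X^\vee)=c\,F_1^B(X^\vee)$. As $\kappa\neq0$, the coefficients of $\log z$ force $c=1$. Then $e^{16\Sigma}=(1-w)^{-n}$. By \eqref{eq:periods}, the Wronskian $W_j=\det(\theta^a\varpi_b)_{0\leq a,b\leq j}$ equals $\prod_{i\leq j}(I_0\cdots I_i)$. Hence $e^\Sigma=\prod_{j<n/2}W_j$.

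Continue this relation along any loop in $S$ based near $0$. Each $W_j$ becomes a non-zero polynomial in $\log z$ with holomorphic coefficients. Degrees in $\log z$ add under products, so all these degrees are zero. Thus every continuation of $W_0=I_0$ is a solution of $\mathcal D$ without logarithms, that is, a multiple of $I_0$. This contradicts the irreducibility of $\mathcal D$.
\end{proof}

\section{$F_1^A$ of an Enriques manifold}\label{sec:A}

The potential of the cover is known. For $N$ quadrics in $\PP^{2N-1}$ with $N$ odd, Popa's theorem \cite[Theorem 1]{Po} (see also \cite{KL}) states that
\begin{equation}\label{eq:Popa}
F_1^A(Y)=\frac\kappa{24}\log z+\frac\chi{24}\log I_0-\frac{n-2}{48}\log(1-w)-\Sigma .
\end{equation}
In this section we compare $X$ with $Y$.

\begin{theorem}\label{thm:A}
We have
\[
F_1^A(Y)-F_1^A(X)=\frac\kappa{48}\log z+\frac\chi{48}\log I_0+\frac{n+1}{48}\log(1-w).
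\]
\end{theorem}

Together with \eqref{eq:Popa} and Theorems \ref{thm:family} and \ref{thm:B}, this proves Theorem \ref{thm:enriques}. For threefolds, a change in the coefficient of the discriminant under free quotients was predicted in physics \cite{AM,GV}.

\subsection{Reduction to quasimaps}

\subsubsection{} The manifolds $Y$ and $X$ are the GIT quotients of the affine cone over $Y$ by $\C^*$ and by $\C^*\times\mu_2$. For $T\in\{X,Y\}$, let $n_d(T)$ be the virtual count of unpointed $0^+$-stable quasimaps of genus one and degree $d$ \cite{CKM}.

The $I$-function of $Y$ is $\mathcal I_0(H/\hbar,z)=I_0+I_0JH/\hbar+\cdots$, where $J=\log(Q/z)$. That of $X$ is the same, since it is defined by quasimaps from $\PP^1$, on which every $\mu_2$-torsor is trivial. Zhou's wall-crossing theorem \cite[\S1.11]{Zh} identifies $\sum n_d(T)z^d$ with the genus one descendant Gromov--Witten potential of $T$, evaluated at $(1-I_0)\psi+I_0JH$. In degree zero we have $\langle\psi\rangle_{1}=\chi(T)/24$ and $\langle H\rangle_1=-\frac1{24}\int_Tc_{n-1}H$. The dilaton and divisor equations then give
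\begin{equation}\label{eq:wall}
F_1^A(T)=-\frac{\log z}{24}\int_Tc_{n-1}(T)H+\frac{\chi(T)}{24}\log I_0+\sum_{d\geq1}n_d(T)z^d .
\end{equation}
The characteristic numbers of $X$ are half those of $Y$. So Theorem \ref{thm:A} is equivalent to the following statement.

\begin{proposition}\label{prop:quasimap}
For all $d\geq1$, we have $n_d(X)-n_d(Y)=\dfrac{N}{48}\cdot\dfrac{4^{Nd}}d$.
\end{proposition}

\subsubsection{} Consider the stable quasimaps to the orbifold $[\PP^{2N-1}/\mu_2]$ \cite{CCK}. Such a quasimap consists of a twisted curve, a line bundle $L$ of degree $d$, a $\mu_2$-torsor with associated line bundle $\xi$, and sections $x\in H^0(L)^N$, $y\in H^0(L\otimes\xi)^N$. By stability, the curve is smooth or a cycle of rational curves, and $L$ has positive degree on each component. Hence $L$, $L\otimes\xi$ and $L^2$ have no $H^1$. The moduli stack is therefore smooth and proper, of dimension $2Nd$. Let $\pi$ denote the universal curve. The quasimaps to $X$, with their obstruction theory, form the zero locus of a section of $(\pi_*L^2)^{\oplus N}$. So $n_d(X)$ is the Euler number of this bundle.

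Let $\C^*$ scale $y$. The substack $\mathcal M'=\{y=0\}$ is fixed, and its normal bundle $\pi_*(L\otimes\xi)^{\oplus N}$ has weight $1$. Linearize $(\pi_*L^2)^{\oplus N}$ so that the section $(y_1^2,\dots,y_N^2)$ is invariant; the bundle then has weight $2$ on $\mathcal M'$. This section vanishes only on $\mathcal M'$. Hence the other fixed components do not contribute to the localization formula.

The same argument applies to $Y$, with $\xi$ omitted. Then $\mathcal M'$ is replaced by the stack $\mathcal M$ of stable quasimaps to $\PP^n$, which is smooth of dimension $Nd$. On $\mathcal M'$ the section $x$ does not vanish at the nodes, so $L$ descends to the coarse curve. Forgetting $\xi$ gives a proper map $\rho:\mathcal M'\to\mathcal M$. It has degree $2$, because a smooth genus one curve carries four torsors, each with two automorphisms.

For $a=1,2$, let $v_a\in H^*(\mathcal M,\Q)$ be the sum of $\log(1+r/a)$ over the Chern roots $r$ of $\pi_*L^a$. Let $v_\xi=\log c(\pi_*(L\otimes\xi))$. Setting the equivariant parameter equal to $1$, we obtain
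\begin{equation}\label{eq:loc}
n_d(X)=4^{Nd}\int_{\mathcal M'}e^{N(\rho^*v_2-v_\xi)},\qquad n_d(Y)=4^{Nd}\int_{\mathcal M}e^{N(v_2-v_1)} .
\end{equation}

\subsection{Comparison by Riemann--Roch}

\subsubsection{} Let $D\subset\mathcal M$ be the divisor of singular curves. On a cycle of rational curves, $\xi$ has the same monodromy at all nodes. So $\rho^{-1}(D)$ is a disjoint union $D_u\sqcup D_t$, where no node is twisted on $D_u$ and all nodes are twisted on $D_t$. For a class $\beta\in H^*_D(\mathcal M,\Q)$ with supports in $D$, write $\rho^*\beta=\beta_u+\beta_t$ accordingly. The map $\beta\mapsto\beta_t$ is multiplicative, and
\begin{equation}\label{eq:push}
\rho_*\beta_t=\beta .
\end{equation}
Indeed, two of the four torsors are non-trivial on the vanishing cycle. So the part of $\mathcal M'$ near $D_t$ has degree one over a neighborhood of $D$.

\subsubsection{} Let $\ell=c_1(L)$, and let $\lambda$ be the first Chern class of the Hodge bundle. The dualizing sheaf of $\pi$ is the pull-back of the Hodge bundle. Also $12\lambda$ is the pull-back of a point under the $j$-invariant, so $\lambda^2=0$. Let $\nu$ be the map from the locus of nodes to $\mathcal M$. Mumford's Riemann--Roch formula \cite[\S5]{Mu} reads
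\[
\ch(\pi_*L^a)=\pi_*\big(e^{a\ell}(1-\tfrac\lambda2)\big)+\sum_{k\geq1}\nu_*(e^{a\ell}\Psi_k),\qquad
\Psi_k=\frac{B_{2k}}{(2k)!}\,\frac{\psi_1^{2k-1}+\psi_2^{2k-1}}{\psi_1+\psi_2},
\]
where $\psi_1,\psi_2$ are the cotangent classes of the two branches.

Put $\phi(r)=\log(1+r)$, so that $v_a=\sum_j\phi^{(j)}(0)a^{-j}\ch_j(\pi_*L^a)$. Put also $b=\pi_*\int_0^\ell\phi$ and $\delta_k=\nu_*(\phi^{(2k-1)}(\ell)\Psi_k)\in H_D^*(\mathcal M,\Q)$. Then
\begin{equation}\label{eq:va}
v_a=a\,b-\frac\lambda2\,\pi_*\phi(\ell)+\sum_ka^{1-2k}\delta_k .
\end{equation}
With $\gamma=\sum_k(2-2^{1-2k})\delta_k$, this gives
\begin{equation}\label{eq:gamma}
v_2-v_1+\gamma=v_1+\frac\lambda2\,\pi_*\phi(\ell).
\end{equation}

The next lemma is a form of Chiodo's formula \cite{Ch} for square roots.

\begin{lemma}\label{lem:chiodo}
We have $v_\xi=\rho^*v_1-\gamma_t$.
\end{lemma}

\begin{proof}
The total space of the universal torsor is a family of ordinary nodal curves over $\mathcal M'$. The direct image of $L$ from this family is $\rho^*\pi_*L\oplus\pi_*(L\otimes\xi)$. We apply Mumford's formula to it, in the form \eqref{eq:va} with $a=1$.

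The dualizing sheaf is pulled back from the original curve, so the first two terms are doubled. An untwisted node has two preimages with the same cotangent classes, and these contribute $2(\delta_k)_u$. A twisted node has one preimage. If its local equation is $x_1x_2=s$, then the node below has equation $x_1^2x_2^2=s^2$, with branch coordinates $x_1^2,x_2^2$. So the cotangent classes are halved, and the pull-back of the nodal locus is twice the new nodal locus. Since $\Psi_k$ has degree $2k-2$, the contribution is $2^{1-2k}(\delta_k)_t$. Altogether $\rho^*v_1+v_\xi=2\rho^*v_1-\gamma_t$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:quasimap}]
We have $e^{N\gamma_t}=1+(e^{N\gamma}-1)_t$. By \eqref{eq:push}, its push-forward is $2+(e^{N\gamma}-1)$. So \eqref{eq:loc}, Lemma \ref{lem:chiodo} and \eqref{eq:gamma} give
\[
\frac{n_d(X)-n_d(Y)}{4^{Nd}}=\int_{\mathcal M}e^{N(v_2-v_1+\gamma)}=\int_{\mathcal M}c(\pi_*L)^N\Big(1+\frac N2\,\lambda\,\pi_*\phi(\ell)\Big).
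\]
The term without $\lambda$ is the Euler number of $(\pi_*L)^{\oplus N}$. It is zero, because $x$ is a nowhere vanishing section.

The term with $\lambda$ is $\frac1{12}$ times an integral over a general fiber of the $j$-invariant. Let $E$ be the corresponding curve, and $L_0$ a line bundle of degree $d$ on it. The group $\operatorname{Aut}E$ acts transitively on $\operatorname{Pic}^dE$, with stabilizers of order $2d^2$. So the fiber is the quotient stack of $\PP(H^0(L_0)^N)=\PP^{Nd-1}$ by a group of that order. On this projective space $L=\Ocal(1)\boxtimes L_0$. Hence $c(\pi_*L)=(1+h)^d$ and $\pi_*\phi(\ell)=d/(1+h)$. The term equals
\[
\frac N2\cdot\frac1{24d^2}\int_{\PP^{Nd-1}}d\,(1+h)^{Nd-1}=\frac N{48d}.\qedhere
\]
\end{proof}

\subsection{An example}
The following check is not used in the proofs. By Theorem \ref{thm:enriques}, the curves which do not lift to $Y$ contribute
\[
F_1^A(X)-\tfrac12F_1^A(Y)=-\frac n{32}\log(1-w)-\frac\Sigma2 .
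\]
For $n=4$ this is $20800\,Q^2+O(Q^3)$. The leading coefficient should count the invariant elliptic quartics in $Y$. Such a quartic spans $\PP(V_1\oplus V_2)$, for two-dimensional subspaces $V_1,V_2\subset\C^5$, and the five quadrics restrict to a pencil there. Porteous' formula, for the locus in $G(2,5)^2$ where $\C^5\to S^2V_1^*\oplus S^2V_2^*$ has rank at most two, gives $120^2+80^2=20800$.

\section{Mirror symmetry for irregular manifolds}

We keep the notation of Theorem \ref{thm:irregular}. Let $c$ be a function on $\Z$ whose value at $a$ depends only on $\gcd(a,k)$. It can be written uniquely as $c(a)=\sum_{j\mid\gcd(a,k)}j\lambda_j$. With $\eta$ the Dedekind function, put
\[
\Lambda[c]=-\sum_{j\mid k}\lambda_j\log\eta(Q^j).
\]
This applies to $a\mapsto\chi_{g^a}$, since $\chi_{g^a}$ is the Euler characteristic of the fixed locus of $g^a$.

\begin{theorem}\label{thm:eta}
We have
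\[
F_1^A(X)=\Lambda[\chi_{g^a}],\qquad F_1^B(X^\vee)=(-1)^{n-1}\Lambda[\chi_{h^a}],\qquad \Fh(X^\vee)=(-1)^{n-1}\Lambda[\varepsilon(h^a)\chi_{h^a}].
\]
\end{theorem}

The functions $\log\eta(Q^j)$ are linearly independent modulo constants, and $\chi(X)=\chi(X^\vee)=0$. So this implies Theorem \ref{thm:irregular} and completes the proof of the Main Theorem.

\subsection{The $B$-side}
The family $X^\vee$ is the quotient of $Z^\vee\times(\C^*/Q^{k\Z})$ by a free action of $\Z/k\Z$. Let $u_a$ be the function \eqref{eq:ug} for the translation by $Q^a$ on the second factor. Translations have Lefschetz number zero, so Lemma \ref{lem:leibniz} gives $u_{(h^a,Q^a)}\equiv\chi_{h^a}u_a$.

For $j\mid k$, Lemma \ref{lem:average} and the Kronecker limit formula give
\[
\frac jk\sum_{a\in j\Z/k\Z}u_a\equiv-4\re F_1^B(\C^*/Q^{j\Z})\equiv4\log|\eta(Q^j)| .
\]
Hence $\frac1k\sum_{a\in\Z/k\Z}c(a)u_a\equiv-4\re\Lambda[c]$. The last two formulas of Theorem \ref{thm:eta} now follow from Lemma \ref{lem:average}.

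\subsection{The $A$-side}

\subsubsection{} The curve $E$ acts on $X$ by translations, and its orbits are the fibers of $X\to Z/\langle g\rangle$. Let $H_Z$ be the pull-back of an ample class on $Z/\langle g\rangle$.

Suppose that $\beta\cdot H_Z>0$. The image of a stable map of class $\beta$ is a connected curve which is not an orbit, so it is not $E$-invariant. Thus $E$ acts on $\overline M=\overline M_{1,0}(X,\beta)$ with finite stabilizers. The obstruction theory is equivariant, so it descends, with its cone, to the Deligne--Mumford stack $[\overline M/E]$. The virtual class is then the flat pull-back of a class of dimension $-1$. Hence $N_{1,\beta}=0$.

\subsubsection{} Suppose that $\beta\neq0$ and $\beta\cdot H_Z=0$. Then the image is an orbit. An orbit contains no rational curve, so by stability the domain $C$ is smooth and \'etale over $B=E/\langle t\rangle$.

The map $X\to B$ is a flat bundle with fiber $Z$. Choose a basis $\gamma_1,\gamma_2$ of $\pi_1(B)$ with monodromies $g$ and $1$. The cover $C\to B$ corresponds to a sublattice with basis $a\gamma_1+b\gamma_2,\ d\gamma_2$, for unique $a,d\geq1$ and $0\leq b<d$. It has degree $ad$ and has $ad$ automorphisms. Its lifts to $X$ contained in an orbit are parametrized by the fixed locus $Z^{g^a}$, and they carry the monomial $Q^{ad}$.

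The normal bundle of such a lift is the flat unitary bundle associated with the tangent space of $Z$. Its $H^0$ is the tangent space of $Z^{g^a}$, and its $H^1$ is this space tensored with $H^1(\Ocal_C)$. So the moduli space is smooth, and its obstruction bundle pulls back to $TZ^{g^a}$. The sublattice contributes $\chi_{g^a}/ad$. Summing over $b$, we find
\[
\sum_{\beta\neq0}N_{1,\beta}\,e^{2\pi i\langle\beta,\tau\rangle}=\sum_{a,d\geq1}\frac{\chi_{g^a}}aQ^{ad}=-\sum_{j\mid k}\lambda_j\sum_{d\geq1}\log(1-Q^{jd}).
\]
The degree zero term is $-\frac1{24}\chi(Z)\log Q$, and $\chi(Z)=\sum_jj\lambda_j$. This proves Theorem \ref{thm:eta}.

\subsection{Examples}\label{subsec:examples}
If $Z=Z^\vee$ is an elliptic curve and $g=h$ has a fixed point, we recover the formulas of \cite{AE} for split bielliptic surfaces. Condition \eqref{eq:lefschetz} also holds if $g=h$ is a symplectic automorphism of a K3 surface, which gives the CHL threefolds studied in \cite{BO}.

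Finally, let $(Z,g)$ and $(Z^\vee,h)$ be mirror K3 surfaces with non-symplectic involutions \cite{Vo}, with invariant lattices of ranks $r$ and $20-r$. Then $\chi_g=2r-20=-\chi_h$, so \eqref{eq:lefschetz} holds. We get threefolds with canonical bundle of order two, for which
\begin{align*}
F_1^A(X)=\Fh(X^\vee)&=-(2r-20)\log\eta(Q)-(22-r)\log\eta(Q^2),\\
F_1^B(X^\vee)&=-(20-2r)\log\eta(Q)-(2+r)\log\eta(Q^2).
\end{align*}
For $r\neq10$ these mirror pairs satisfy \eqref{eq:MS}, while $F_1^A\neq\pm F_1^B$.

\end{document}
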